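\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\ud}{\,\mathrm d}

\begin{document}

\title[UMD-valued stochastic convolutions]{Sharp maximal inequalities for UMD-valued stochastic convolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a sharp maximal inequality for the stochastic convolution of any local martingale in any UMD Banach space, for generators with a bounded $H^\infty$-calculus of angle less than $\pi/2$. We evaluate its right-hand side in predictable terms and prove a converse. The main tool is a new Doob-type inequality for martingales that are restarted along nested partitions.
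\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A stochastic partial differential equation can often be written as an evolution equation in a Banach space $X$ and then solved by iteration. The linear step of the iteration is the problem
\begin{equation}\label{eq:linear}
u_t+A\int_0^t u_s\ud s=M_t,\qquad t\geq 0.
\end{equation}
Here $-A$ generates a $C_0$-semigroup $S$, and $M$ is an $X$-valued local martingale with $M_0=0$, usually a stochastic integral. The solution is the stochastic convolution
\[
(S\diamond M)_t=\int_0^tS(t-s)\ud M_s .
\]
It is not a martingale in general. Even the existence of a version with locally bounded paths depends on a maximal inequality.

For $S=I$ the right estimates are known. Dirksen and Yaroslavtsev \cite{DY} found two-sided predictable bounds for $L^q$-valued stochastic integrals with respect to general local martingales. They did so in order to treat stochastic convolutions with discontinuous noise, and they announced such a transfer for $L^q$-spaces in joint work with Marinelli. Two-sided bounds for $M$ itself are now available in all UMD spaces, and they characterize this class \cite{NVW07,Y20a,Y20b}. To carry all these bounds over to convolutions without loss, one needs the inequality
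\begin{equation}\label{eq:main}
\Big(\E\sup_{t\geq0}\|(S\diamond M)_t\|^p\Big)^{\frac1p}\leq C\Big(\E\sup_{t\geq0}\|M_t\|^p\Big)^{\frac1p}.
\end{equation}
For parabolic equations the known proofs of \eqref{eq:main} dilate $S$ to a group. Even for Brownian noise, they require Pisier's contraction property $(\alpha)$ in addition to UMD \cite{VW11,NVW15}. This excludes, for instance, all Schatten classes other than the Hilbert--Schmidt class. Our main result is that UMD alone suffices.

\begin{theorem}\label{thm:main}
Let $X$ be a UMD space, and let $A$ have a bounded $H^\infty$-calculus of angle less than $\pi/2$ on $X$. For every $X$-valued local martingale $M$ with $M_0=0$, equation \eqref{eq:linear} has a unique c\`adl\`ag solution $S\diamond M$, and $S\diamond M-M$ is continuous. For $1\leq p<\infty$ the estimate \eqref{eq:main} holds with $C$ depending only on $p$, $X$ and $A$.
\end{theorem}

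The estimate is sharp in the following sense. It becomes two-sided when one takes the supremum over all positive multiples of $A$ (Remark~\ref{rem:sharp}). We make no claim about the size of $C$.

Some assumption on $A$ is needed. Veraar and van Winden \cite{VvW} recently showed that maximal estimates and path continuity can fail on a Hilbert space. One of their semigroups is analytic, and the other has a bounded $H^\infty$-calculus. Our second result shows that, among operators with maximal regularity, our assumption is the weakest one that is stable under taking adjoints.

Say that $S$ \emph{satisfies the maximal inequality} if \eqref{eq:main} holds, for some $p$, for all piecewise constant martingales with finitely many jumps. For these martingales $(S\diamond M)_t=\sum_{s\le t}S(t-s)\Delta M_s$.

\begin{theorem}\label{thm:converse}
Let $-A$ generate a bounded analytic semigroup $S$ on a UMD space. The following are equivalent.
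\begin{enumerate}
\item[(i)] $A$ has a bounded $H^\infty$-calculus of angle less than $\pi/2$.
\item[(ii)] $A$ is $R$-sectorial of angle less than $\pi/2$, and both $S$ and $S^*$ satisfy the maximal inequality.
\end{enumerate}
\end{theorem}

By \cite{Weis}, the first condition in (ii) is equivalent to deterministic maximal $L^p$-regularity.

In applications the right-hand side of \eqref{eq:main} should be predictable. We give a Burkholder--Rosenthal formula for it in which accessible and totally inaccessible jumps enter through a single measure. Regard $X$ as a real space, which we may take to be separable.

Let $[\![M^c]\!]$ be the covariation form of the continuous part of $M$, and let $\nu^M$ be the compensator of the jump measure of $M$ on $\R_+\times(X\setminus\{0\})$; see \cite{Y20b}. For a covariance form $Q$, let $\gamma(Q)$ be the $L^2$-norm of a centred Gaussian vector in $X$ with covariance $Q$, or $\infty$ if there is no such vector. For a measure $\Lambda$ on $X\setminus\{0\}$ put
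\[
\Pi_p(\Lambda)=\sup_{\Lambda_0}\big(\E\|Z_{\Lambda_0}\|^p\big)^{\frac1p}.
\]
Here $\Lambda_0$ runs over the finite measures $\Lambda_0\leq\Lambda$ with bounded support, and $Z_{\Lambda_0}$ is the centred compound Poisson vector with intensity $\Lambda_0$.

\begin{theorem}\label{thm:BR}
Let $X$ be a UMD space and let $1\leq p<\infty$. Every $X$-valued local martingale with $M_0=0$ satisfies
\[
\E\sup_{t\geq0}\|M_t\|^p\eqsim_{p,X}\E\,\gamma\big([\![M^c]\!]_\infty\big)^p+\E\,\Pi_p\big(\nu^M(\R_+\times\cdot)\big)^p .
\]
\end{theorem}

This is a short deduction from the decoupling theory of \cite{Y20b}. It also settles the problem on characteristically dominated martingales left open there (Corollary~\ref{cor:dom}).

We now describe the proof of Theorem~\ref{thm:main}. The functional calculus splits $M$ into unconditional frequency components. Roughly speaking, the semigroup makes the $k$-th component forget its past after time $2^{-k}$. Averaging over random grids reduces the problem to the following inequality, in which $(\eps_k)$ is a Rademacher sequence.

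\begin{theorem}\label{thm:nested}
Let $X$ be a UMD space and let $1<p<\infty$. Let $\cI_1,\dots,\cI_K$ be partitions of $\{1,\dots,N\}$ into intervals, each refining the previous one. Write $I_k(n)$ for the interval of $\cI_k$ that contains $n$. Let $(d^k_n)_{n=1}^N$, $1\leq k\leq K$, be martingale difference sequences in $L^p(\Omega;X)$ for a common filtration. Then
\begin{equation}\label{eq:nested}
\E\max_{n\leq N}\E_\eps\Big\|\sum_{k=1}^K\eps_k\sum_{i\in I_k(n),\,i\leq n}d^k_i\Big\|^p\lesssim_{p,X}\E\,\E_\eps\Big\|\sum_{k=1}^K\eps_k\sum_{i=1}^Nd^k_i\Big\|^p .
\end{equation}
\end{theorem}

The dilation method would attach a new sign to every interval of every partition. The resulting bound is false in general (Remark~\ref{rem:dilation}). We instead sort the increments by their conditional chance of being present at the time of the maximum. For the increments at level $\eta$, we enlarge the filtration just enough that each component is restarted only a geometrically distributed number of times. The enlargement creates a drift, whose energy we control. Both the drift and the new martingale part turn out to be of order $\eta^\delta$. This gain comes from an estimate for random sums over rare events, which we derive from James' theorem on basic sequences.

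Section~\ref{sec:prelim} lists the known results that we use. Section~\ref{sec:stop} treats random sums along stopping times, and Section~\ref{sec:nested} proves Theorem~\ref{thm:nested}. Theorems~\ref{thm:main}--\ref{thm:BR} are proved in Section~\ref{sec:conv}. Noncommutative $L^q$-spaces are discussed in Section~\ref{sec:NC}.

\section{Preliminaries}\label{sec:prelim}

Banach spaces are complex unless stated otherwise, and continuous-time local martingales are c\`adl\`ag. The letters $\eps$ and $\eps'$ denote families of independent symmetric signs, independent of each other and of everything else. We write $\|\cdot\|_p$ for the $L^p$-norm with respect to all random variables present. Standard facts quoted without a reference can be found in \cite{HNVW1,HNVW2}.

The contraction principle says that $\|\sum_j\eps_ja_jx_j\|_p\leq\|\sum_j\eps_jb_jx_j\|_p$ for real numbers with $|a_j|\leq|b_j|$. We often apply it for each fixed $\omega$, so the coefficients need not be adapted.

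Let $X$ be UMD and let $1<p<\infty$. For every $X$-valued martingale with initial value $d_0$ and differences $d_1,\dots,d_N$,
\begin{equation}\label{eq:UMD}
\Big\|\sum_{n=0}^Nd_n\Big\|_p\eqsim_{p,X}\Big\|\sum_{n=0}^N\eps'_nd_n\Big\|_p .
\end{equation}
The spaces $X^*$ and $\ell^p(X)$ are UMD as well. UMD spaces are superreflexive and $K$-convex, and the latter property gives
\begin{equation}\label{eq:K}
\Big\|\sum_k\eps_kx_k\Big\|_p\lesssim_{p,X}\sup\Big\{\Big|\sum_k\langle x_k,x_k^*\rangle\Big|:\Big\|\sum_k\eps_kx^*_k\Big\|_{p'}\leq1\Big\}.
\end{equation}
UMD spaces also have the triangular contraction property. We use it in the following form; compare \cite{LNVW} for multipliers of bounded variation.

\begin{lemma}\label{lem:interval}
Let $0\leq a_{kn}\leq1$. Suppose either that all the sets $\{n:a_{kn}>t\}$ are intervals, or that all the sets $\{k:a_{kn}>t\}$ are intervals. Then
\[
\Big\|\sum_{k,n}a_{kn}\eps_k\eps'_nx_{kn}\Big\|_p\lesssim_{p,X}\Big\|\sum_{k,n}\eps_k\eps'_nx_{kn}\Big\|_p .
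\]
\end{lemma}

\begin{proof}
For $a_{kn}=\one_{\{n\leq n_k\}}$ this is the triangular contraction property, after ordering the rows by $n_k$. Now take differences, write $a_{kn}=\int_0^1\one_{\{a_{kn}>t\}}\ud t$, and use the symmetry between $k$ and $n$.
\end{proof}

\begin{theorem}[James \cite{Jam}]\label{thm:James}
Let $Y$ be a superreflexive space and let $b\geq1$. There are $r>1$ and $C$ with the following property. Suppose that $y_1,\dots,y_L\in Y$ satisfy $\|\sum_{i\leq l}a_iy_i\|\leq b\|\sum_{i\leq L}a_iy_i\|$ for all $l\leq L$ and all real $a_i$. Then $\|\sum_iy_i\|\leq C(\sum_i\|y_i\|^r)^{1/r}$.
\end{theorem}

Let $\Sigma_\sigma=\{z\neq0:|\arg z|<\sigma\}$. Let $H_0^\infty(\Sigma_\sigma)$ be the space of holomorphic functions on $\Sigma_\sigma$ that are $O(\min\{|z|^a,|z|^{-a}\})$ for some $a>0$.

A densely defined operator $A$ has a \emph{bounded $H^\infty$-calculus of angle less than $\pi/2$} if, for some $\sigma<\pi/2$, it is sectorial of angle less than $\sigma$ and $\|m(A)\|\lesssim\|m\|_\infty$ for all $m\in H^\infty_0(\Sigma_\sigma)$. If $X$ is reflexive, then $X=\ker A\oplus\overline{\operatorname{ran}A}$. We will use the convergence lemma: if the functions $m_K\in H^\infty_0(\Sigma_\sigma)$ are uniformly bounded and $m_K(z)\to e^{-tz}$ pointwise, then $m_K(A)x\to S(t)x$ for all $x\in\overline{\operatorname{ran}A}$.

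A family of operators is \emph{$R$-bounded} if $\|\sum_k\eps_kT_kx_k\|_2\lesssim\|\sum_k\eps_kx_k\|_2$ for all $T_k$ in the family. The operator $A$ is \emph{$R$-sectorial of angle less than $\pi/2$} if $\{z(z-A)^{-1}:z\notin\overline{\Sigma_\sigma}\}$ is $R$-bounded for some $\sigma<\pi/2$.

\section{Random sums along stopping times}\label{sec:stop}

In this section and the next, $X$ is a UMD space and $1<p<\infty$. Implicit constants depend only on $p$ and $X$.

In the present section the probability space is finite and has no null points. It carries a filtration $(\cF_n)_{n=0}^N$ in which $\cF_N$ contains all sets. Stopping times take values in $\{0,\dots,N\}\cup\{\infty\}$, and $\cF_\infty=\cF_N$.

We start with a form of Stein's inequality in which the stopping times need not be ordered.

\begin{lemma}\label{lem:Stein}
For arbitrary stopping times $\rho_j$ and $X$-valued random variables $f_j$,
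\[
\Big\|\sum_j\eps_j\E(f_j|\cF_{\rho_j})\Big\|_p\lesssim\Big\|\sum_j\eps_jf_j\Big\|_p .
\]
\end{lemma}

\begin{proof}
Expand $f_j=\sum_{n=0}^Nd_n^j$ into martingale differences, with $d^j_0=\E(f_j|\cF_0)$. The sum on the left equals $\sum_n\sum_j\eps_j\one_{\{n\leq\rho_j\}}d^j_n$. For fixed $\eps$ this is a sum of martingale differences in $n$. Insert signs $\eps_n'$ by \eqref{eq:UMD}. Then remove the indicators by Lemma~\ref{lem:interval}, for each $\omega$. Finally, remove the signs $\eps'_n$ by \eqref{eq:UMD}.
\end{proof}

We call a nondecreasing sequence of stopping times $(\rho_i)$ \emph{sparse} if
\[
\bP(\rho_{i+1}<\infty\,|\,\cF_{\rho_i})\leq\tfrac12\quad\text{for all }i.
\]
On a finite probability space, such a sequence is eventually identically $\infty$.

\begin{proposition}\label{prop:decay}
There is an integer $L=L(p,X)$ with the following property. For each $j$ in a finite set, let $(\rho_{j,i})_{i\geq0}$ be sparse, and let $x_j$ be an $X$-valued $\cF_{\rho_{j,0}}$-measurable random variable. Then
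\[
\Big\|\sum_j\eps_j\one_{\{\rho_{j,mL}<\infty\}}x_j\Big\|_p\leq2^{-m}\Big\|\sum_j\eps_jx_j\Big\|_p,\qquad m=0,1,2,\dots
\]
\end{proposition}

\begin{proof}
For $i\geq1$ set
\[
\theta_{j,i}=\one_{\{\rho_{j,i}<\infty\}}-\bP(\rho_{j,i}<\infty\,|\,\cF_{\rho_{j,i-1}}),\qquad y_i=\sum_j\eps_j\theta_{j,i}x_j .
\]
By contraction, $\|y_i\|_p\leq\|\sum_j\eps_jx_j\|_p$. The conditional expectation of $\theta_{j,i}x_j$ given $\cF_{\rho_{j,l}}$ equals $\theta_{j,i}x_j$ if $i\leq l$, and it is zero if $i>l$. By Lemma~\ref{lem:Stein}, the vectors $y_i$ therefore satisfy the hypothesis of Theorem~\ref{thm:James}, with $b$ depending only on $p$ and $X$.

These vectors lie in a space that embeds isometrically into $\ell^p(X)$. Hence
\[
\Big\|\sum_j\eps_j\Big(\sum_{i=1}^L\theta_{j,i}\Big)x_j\Big\|_p\leq CL^{1/r}\Big\|\sum_j\eps_jx_j\Big\|_p,
\]
where $C$ and $r>1$ depend only on $p$ and $X$.

On $\{\rho_{j,L}<\infty\}$ we have $\sum_{i\le L}\theta_{j,i}\geq L/2$. Choose $L$ such that $2CL^{1/r-1}\leq\frac12$. The contraction principle then gives the case $m=1$. The variable $\one_{\{\rho_{j,L}<\infty\}}x_j$ is $\cF_{\rho_{j,L}}$-measurable, so the general case follows by iteration.
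\end{proof}

The filtration is called \emph{dyadic} if $\cF_n=\sigma(r_1,\dots,r_n)$ for independent symmetric signs $r_n$. For deterministic vectors, the next estimate is a well-known consequence of finite cotype \cite{MP,HV}. Here the vectors are random, and the events may depend on the whole future.

\begin{corollary}\label{cor:rare}
There is $\delta=\delta(p,X)>0$ such that the following holds for dyadic filtrations. Let $\eta>0$, let $x_j$ be $\cF_{n_j}$-measurable, and let $B_j$ be events with $\bP(B_j|\cF_{n_j})\leq\eta$. Then
\[
\Big\|\sum_j\eps_j\one_{B_j}x_j\Big\|_p\leq2\eta^\delta\Big\|\sum_j\eps_jx_j\Big\|_p .
\]
\end{corollary}

\begin{proof}
We may assume that $\eta\leq1$. Put $\rho_{j,0}=n_j$. For $i\geq1$ let $\rho_{j,i}$ be the first $n\geq n_j$ with $\bP(B_j|\cF_n)\geq4^i\eta$.

A nonnegative dyadic martingale can at most double in one step. Hence $\bP(B_j|\cF_{\rho_{j,i}})\leq2\cdot4^i\eta$ on $\{\rho_{j,i}<\infty\}$. By optional stopping, each sequence $(\rho_{j,i})_i$ is sparse. Moreover, $B_j\subset\{\rho_{j,mL}<\infty\}$ whenever $4^{mL}\eta\leq1$. Proposition~\ref{prop:decay}, applied with the largest such $m$, gives the result with $\delta=1/(2L)$.
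\end{proof}

\begin{corollary}\label{cor:rows}
If the real numbers $a_{kn}$ satisfy $\sum_na_{kn}^2\leq1$ for every $k$, then for all $x_{kn}\in X$,
\[
\Big\|\sum_k\eps_k\sum_na_{kn}x_{kn}\Big\|_p\lesssim\Big\|\sum_{k,n}\eps_k\eps'_nx_{kn}\Big\|_p .
\]
\end{corollary}

\begin{proof}
Put $\xi_k=\sum_na_{kn}\eps'_n$. Then $\bP(|\xi_k|>l)\leq2e^{-l^2/2}$ and $|\xi_k|\leq\sum_{l\geq0}\one_{\{|\xi_k|>l\}}$. The contraction principle and Corollary~\ref{cor:rare}, applied in $X^*$, give
\[
\Big\|\sum_k\eps_k\xi_kx_k^*\Big\|_{p'}\lesssim\Big\|\sum_k\eps_kx_k^*\Big\|_{p'}.
\]
Now combine \eqref{eq:K} and H\"older's inequality with the identity
\[
\sum_k\Big\langle\sum_na_{kn}x_{kn},x_k^*\Big\rangle=\E\Big\langle\sum_{k,n}\eps_k\eps'_nx_{kn},\sum_k\eps_k\xi_kx_k^*\Big\rangle.\qedhere
\]
\end{proof}

The last result of this section says that new signs may be introduced at sparse times.

\begin{proposition}\label{prop:sparse}
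For each $k$ in a finite set, let $(g^k_n)_{n=1}^N$ be an $X$-valued martingale difference sequence and let $(\rho_{k,a})_{a\geq1}$ be sparse. Then
\[
\Big\|\sum_{k,a}\eps_{k,a}\sum_{\rho_{k,a}<n\leq\rho_{k,a+1}}g^k_n\Big\|_p\lesssim\Big\|\sum_{k,n}\eps_k\eps'_ng^k_n\Big\|_p .
\]
\end{proposition}

\begin{proof}
Put
\[
y_{k,a}=\sum_{\rho_{k,a}<n\leq\rho_{k,a+1}}\eps'_ng^k_n,\qquad R=\Big\|\sum_{k,a}\eps_{k,a}y_{k,a}\Big\|_p<\infty .
\]
By \eqref{eq:UMD}, applied for fixed $\eps$, it suffices to bound $R$.

Let $\alpha_k$ be the number of indices $a$ with $\rho_{k,a}<\infty$. Then $y_{k,a}=0$ for $a>\alpha_k$. For fixed $\eps'$, the variable $y_{k,a}$ is $\cF_{\rho_{k,a+1}}$-measurable. Apply Proposition~\ref{prop:decay} with $j=(k,a)$ and the sequences $(\rho_{k,a+1+i})_{i\geq0}$. This gives
\[
\Big\|\sum_{k,a}\eps_{k,a}\one_{\{a<\alpha_k-L\}}y_{k,a}\Big\|_p\leq\tfrac12R .
\]
Consequently,
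\[
R\leq2\sum_{i=0}^L\Big\|\sum_{k,a}\eps_{k,a}\one_{\{a=\alpha_k-i\}}y_{k,a}\Big\|_p .
\]
Fix $i$ and $\omega$. For each $k$ at most one $a$ occurs in the last sum, so we may replace $\eps_{k,a}$ by $\eps_k$. The sum is then obtained from $\sum_{k,n}\eps_k\eps'_ng^k_n$ by keeping one interval of indices $n$ for each $k$. Lemma~\ref{lem:interval} completes the proof.
\end{proof}

\section{A maximal inequality for nested partitions}\label{sec:nested}

\begin{proof}[Proof of Theorem~\ref{thm:nested}]
\emph{Step 1: reduction to dyadic martingales.} This reduction is standard; see \cite[Section~3.6]{HNVW1}. By approximation in $L^p$, we may assume that the $\sigma$-algebras are finite and that the initial one is trivial. After perturbing the transition probabilities and recentring the differences, we may also assume that these probabilities are dyadic rationals.

Each transition can then be realized by a block of coin tosses. Replace each index $n$ by its block in all the partitions. This leaves the right-hand side of \eqref{eq:nested} unchanged and does not decrease the left-hand side.

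We may thus assume that $\Omega=\{-1,1\}^N$, that $\cF_n=\sigma(r_1,\dots,r_n)$, and that $d_n^k=r_nv^k_n$ with $v^k_n$ measurable for $\cF_{n-1}$. By \eqref{eq:UMD}, the $p$-th root of the right-hand side of \eqref{eq:nested} is comparable to
\[
V=\Big\|\sum_{k,n}\eps_k\eps'_nv^k_n\Big\|_p .
\]
Apply Corollary~\ref{cor:rare} for fixed $\eps$ and integrate. We obtain
\begin{equation}\label{eq:columns}
\Big\|\sum_{k,n}\eps_k\eps'_n\one_{E_n}v^k_n\Big\|_p\leq2\eta^\delta V\quad\text{whenever }\bP(E_n|\cF_{n-1})\leq\eta\text{ for all }n.
\end{equation}

\emph{Step 2: decomposition into levels.} Let $\tau$ be a random index at which the maximum in \eqref{eq:nested} is attained. It need not be a stopping time. Define
\[
B_{k,n}=\{\tau\in I_k(n),\ \tau\geq n\},\qquad z_{k,n}=\bP(B_{k,n}|\cF_{n-1}),\qquad\bar z_{k,n}=\max_{i\in I_k(n),\,i\leq n}z_{k,i}.
\]
The variable $\bar z_{k,n}$ is $\cF_{n-1}$-measurable. It is nondecreasing as $n$ runs through an interval of $\cI_k$. It is nonincreasing in $k$, because the partitions are nested.

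We must show that $\|U\|_p\lesssim V$, where
\[
U=\sum_{k,n}\eps_k\one_{B_{k,n}}r_nv^k_n.
\]
Fix $\eta\in\{1,\frac12,\frac14,\dots\}$. Call the pair $(k,n)$ \emph{active} if $\eta/2<\bar z_{k,n}\leq\eta$, and set
\[
W_k=\{n:B_{k,n}\text{ occurs and }(k,n)\text{ is active}\},\qquad U_\eta=\sum_k\eps_k\sum_{n\in W_k}r_nv^k_n .
\]
The set $W_k$ is a subinterval of $I_k(\tau)\cap[1,\tau]$. Since $z_{k,n}>0$ on $B_{k,n}$, we have $U=\sum_\eta U_\eta$. It therefore suffices to prove that
\begin{equation}\label{eq:level}
\|U_\eta\|_p\lesssim\eta^\delta V .
\end{equation}

\emph{Step 3: enlargement of the filtration.} Let $\kappa_n$ be the least $k$ with $\bar z_{k,n}\leq\eta$, and put $J_n=I_{\kappa_n}(n)$. If there is no such $k$, put $\kappa_n=\infty$ and $J_n=\emptyset$. The random interval $J_n$ is $\cF_{n-1}$-measurable. Define
\[
D_n=\{\tau\in J_n,\ \tau\geq n\}.
\]
Then
\begin{equation}\label{eq:D}
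\bP(D_n|\cF_{n-1})\leq\eta,\qquad\text{and }n\in W_k\text{ implies that }D_n\text{ occurs}.
\end{equation}

We claim that, for $i<n$,
\begin{equation}\label{eq:laminar}
\text{if }n\in J_i\text{ or }i\in J_n,\text{ then }J_n\subset J_i .
\end{equation}
Suppose first that $n\in J_i$. For $k<\kappa_i$, the indices $i$ and $n$ lie in the same interval of $\cI_k$, so $\bar z_{k,n}\geq\bar z_{k,i}>\eta$. Thus $\kappa_n\geq\kappa_i$, and $J_n\subset I_{\kappa_i}(n)=J_i$. Suppose next that $i\in J_n$. Then $\bar z_{\kappa_n,i}\leq\bar z_{\kappa_n,n}\leq\eta$. Thus again $\kappa_i\leq\kappa_n$, and $J_i\supset I_{\kappa_n}(i)=J_n$. This proves \eqref{eq:laminar}.

Consider the filtration given by
\[
\cG_{n-1}=\cF_{n-1}\vee\sigma(D_1,\dots,D_n)\quad(1\leq n\leq N),\qquad\cG_N=\cF_N .
\]
Let $i<n$. On $D_n$, the event $D_i$ occurs if and only if $n\in J_i$. Indeed, if $n\in J_i$, then $\tau\in J_n\subset J_i$. If $n\notin J_i$, then $J_i$ contains no index $\geq n$, so it does not contain $\tau$. The condition $n\in J_i$ is $\cF_{n-1}$-measurable. It follows that
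\begin{equation}\label{eq:honest}
\cG_{n-1}\text{ and }\cF_{n-1}\text{ have the same trace on }D_n .
\end{equation}
This is the mechanism behind the progressive enlargement at an honest time \cite{Bar,JY}.

With the convention $0/0=0$, put
\[
h_n=\frac{\E(r_n\one_{D_n}|\cF_{n-1})}{\bP(D_n|\cF_{n-1})}.
\]
Then $|h_n|\leq1$ and
\begin{equation}\label{eq:h}
\bP(D_n|\cF_n)=\bP(D_n|\cF_{n-1})(1+h_nr_n).
\end{equation}
By \eqref{eq:honest}, the variables $\one_{D_n}(r_n-h_n)$ form a martingale difference sequence for $(\cG_n)$. We split $U_\eta=U'+U''$, where
\[
U'=\sum_k\eps_k\sum_{n\in W_k}(r_n-h_n)v^k_n,\qquad U''=\sum_k\eps_k\sum_{n\in W_k}h_nv^k_n .
\]

\emph{Step 4: the martingale part.} Define the $(\cG_n)$-martingale differences
\[
g^k_n=\one_{\{(k,n)\text{ is active}\}}\one_{D_n}(r_n-h_n)v^k_n .
\]
For each $n$, the indices $k$ for which $(k,n)$ is active form an interval. Lemma~\ref{lem:interval}, the contraction principle, \eqref{eq:D} and \eqref{eq:columns} therefore yield
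\begin{equation}\label{eq:g}
\Big\|\sum_{k,n}\eps_k\eps'_ng^k_n\Big\|_p\lesssim\eta^\delta V .
\end{equation}

Call $n$ an \emph{entrance for $k$} if $D_n$ occurs and $n$ is the first index $i\in I_k(n)$ for which $(k,i)$ is active. This event belongs to $\cG_{n-1}$. Let $\rho_{k,a}+1$ be the $a$-th entrance for $k$, and let $\rho_{k,a}=\infty$ if there is none. The $\rho_{k,a}$ are $(\cG_n)$-stopping times. We show that they are sparse.

At an entrance $n$, the running maximum $\bar z_{k,n}$ exceeds $\eta/2$ for the first time in $I_k(n)$. Hence $z_{k,n}>\eta/2$. Moreover $k\geq\kappa_n$, so $B_{k,n}\subset D_n$ on the atom of $\cF_{n-1}$ in question. By \eqref{eq:honest} and \eqref{eq:D}, at an entrance we have
\[
\bP(B_{k,n}|\cG_{n-1})=\frac{z_{k,n}}{\bP(D_n|\cF_{n-1})}>\frac12 .
\]
On $B_{k,n}$ there is no later entrance $n'$ for $k$. Indeed, $n'$ would lie in a later interval of $\cI_k$, so that $n'>\tau$, and $D_{n'}$ would fail. Thus $(\rho_{k,a})_{a\geq1}$ is sparse for $(\cG_n)$.

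Suppose that $W_k\neq\emptyset$. By \eqref{eq:D}, the index $n_0=\min W_k$ is an entrance for $k$. It is the last one, because $B_{k,n_0}$ occurs. The event $B_{k,n}$ occurs for $n_0\leq n\leq\tau$, and $g_n^k=0$ for $n>\tau$. Using \eqref{eq:D} again, we find
\[
\sum_{n\in W_k}(r_n-h_n)v^k_n=\sum_{n\geq n_0}g^k_n .
\]
So for each $\omega$ and each $k$, the coefficient of $\eps_k$ in $U'$ is either zero or one of the sums $\sum_{\rho_{k,a}<n\leq\rho_{k,a+1}}g^k_n$. The contraction principle, Proposition~\ref{prop:sparse} for the filtration $(\cG_n)$, and \eqref{eq:g} give
\[
\|U'\|_p\lesssim\eta^\delta V.
\]

\emph{Step 5: the drift.} For $n\in W_k$ define the remaining energy
\[
e_{k,n}=\sum_{i\in W_k,\,i\geq n}h_i^2.
\]
Let $e_n=\max\{e_{k,n}:k\text{ such that }n\in W_k\}$, where the maximum of the empty set is $0$. For every $k$,
\[
\sum_{n\in W_k}\frac{h_n^2}{(1+e_{k,n})^2}\leq\int_0^\infty\frac{\ud t}{(1+t)^2}=1 .
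\]
Hence Corollary~\ref{cor:rows}, applied for each $\omega$, gives
\[
\|U''\|_p\lesssim\Big\|\sum_{k,n}\eps_k\eps'_n\one_{\{n\in W_k\}}(1+e_{k,n})v^k_n\Big\|_p .
\]

For fixed $n$, the set $\{k:n\in W_k\}$ is an interval, since both $\bar z_{k,n}$ and $\one_{B_{k,n}}$ are nonincreasing in $k$. On this interval $e_{k,n}$ is nondecreasing in $k$. To see this, let $k<l$, let $n\in W_k\cap W_l$, and let $i\in W_k$ with $i\geq n$. Then $n\leq i\leq\tau$, so $i\in I_l(\tau)$. Also
\[
\eta/2<\bar z_{l,n}\leq\bar z_{l,i}\leq\bar z_{k,i}\leq\eta,
\]
so $i\in W_l$.

We may therefore apply Lemma~\ref{lem:interval} with $a_{kn}=\one_{\{n\in W_k\}}(1+e_{k,n})/(1+e_n)$. In view of \eqref{eq:D}, this yields
\begin{equation}\label{eq:drift}
\|U''\|_p\lesssim\Big\|\sum_{k,n}\eps_k\eps'_n\one_{D_n}(1+e_n)v^k_n\Big\|_p .
\end{equation}
In Step 6 we prove that
\begin{equation}\label{eq:energy}
\bP(e_n>\lambda\,|\,\cF_{n-1})\leq\eta\,e^{-(\lambda-1)/8},\qquad\lambda\geq1 .
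\end{equation}
We have $\one_{D_n}(1+e_n)\leq2\cdot\one_{D_n}+\sum_{\lambda=1}^\infty\one_{\{e_n>\lambda\}}$. The contraction principle, \eqref{eq:drift} and \eqref{eq:columns} then give
\[
\|U''\|_p\lesssim\eta^\delta V\Big(2+\sum_{\lambda=1}^\infty e^{-\delta(\lambda-1)/8}\Big)\lesssim\eta^\delta V .
\]
Together with Step 4, this proves \eqref{eq:level}.

\emph{Step 6: the energy estimate.} Fix $n$. For $n\leq i\leq N$ put
\[
C_i=D_i\cap\{n\in J_i\},\qquad c_i=\bP(C_i|\cF_{i-1})\leq\eta .
\]
If $n\in J_{i+1}$, then $i\in J_{i+1}$, and so $J_{i+1}\subset J_i$ by \eqref{eq:laminar}. Thus $C_{i+1}\subset C_i$. By \eqref{eq:h},
\[
c_{i+1}\leq\bP(C_i|\cF_i)=c_i(1+h_ir_i).
\]
For $|h|\leq1$ we have $\frac12(\sqrt{1+h}+\sqrt{1-h})\leq1-h^2/8\leq e^{-h^2/8}$. It follows that
\[
Y_i=c_i^{1/2}\exp\Big(\frac18\sum_{j=n}^{i-1}h_j^2\Big),\qquad n\leq i\leq N,
\]
is a nonnegative supermartingale for $(\cF_{i-1})_{i\geq n}$, with $Y_n\leq\eta^{1/2}$.

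Let $T$ be the first $i\geq n$ with $\sum_{j=n}^ih_j^2>\lambda$. Then $\{T=i\}\in\cF_{i-1}$. Since $|h_T|\leq1$, on $\{T<\infty\}$ we have
\[
c_T\leq\eta^{1/2}c_T^{1/2}\leq\eta^{1/2}e^{-(\lambda-1)/8}Y_T .
\]

Suppose that $e_n>\lambda$. Then $n$ and $T$ both belong to some interval $W_k$. Hence $D_T$ occurs, and $J_T\supset I_k(T)\ni n$. In other words, $C_T$ occurs. By optional stopping,
\[
\bP(e_n>\lambda\,|\,\cF_{n-1})\leq\E(c_T\one_{\{T<\infty\}}|\cF_{n-1})\leq\eta\,e^{-(\lambda-1)/8}.
\]
This is \eqref{eq:energy}, and the proof is complete.
\end{proof}

\section{Sharp bounds for UMD-valued stochastic convolutions}\label{sec:conv}

\subsection{Discrete convolutions}

In this subsection and the next, $X$ and $A$ are as in Theorem~\ref{thm:main}, and implicit constants may also depend on $A$.

\begin{proposition}\label{prop:discrete}
Let $1\leq p<\infty$ and $0\le t_1\leq\dots\leq t_N$. Let $(f_n)_{n=0}^N$ be an $X$-valued martingale with $f_0=0$ and differences $d_n$. Then
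\[
\mathcal Uf:=\max_{n\leq N}\Big\|\sum_{i\leq n}S(t_n-t_i)d_i\Big\|\quad\text{satisfies}\quad\|\mathcal Uf\|_p\lesssim\Big\|\max_{n\leq N}\|f_n\|\Big\|_p .
\]
\end{proposition}

\begin{proof}
On $\ker A$ the semigroup is the identity. We may therefore assume that $f$ takes values in $\overline{\operatorname{ran}A}$. In Steps 1 and 2 we take $p>1$.

\emph{Step 1: frequency decomposition.} We discretize the Cauchy integral in the manner of Kalton and Weis \cite{KW}. Let the calculus be bounded on $\Sigma_\sigma$, and fix $\sigma<\vartheta<\pi/2$. For $t\geq0$ and $\lambda\in\Sigma_\sigma$,
\[
e^{-t\lambda}=\frac1{2\pi\mathrm i}\int_{\partial\Sigma_\vartheta}e^{-tz}\frac{\lambda^{1/2}z^{-1/2}}{z-\lambda}\ud z=\sum_\pm\int_0^\infty e^{-tae^{\pm\mathrm i\vartheta}}\phi_\pm(\lambda/a)^2\frac{\ud a}a .
\]
Here $\phi_\pm\in H^\infty_0(\Sigma_\sigma)$ is a square root of the zero-free function
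\[
\mp\frac{1}{2\pi\mathrm i}\,\frac{e^{\pm\mathrm i\vartheta/2}\lambda^{1/2}}{e^{\pm\mathrm i\vartheta}-\lambda}.
\]
Write $a=2^kb$ with $1\leq b<2$, and abbreviate $\zeta=be^{\pm\mathrm i\vartheta}$ and $\Delta_k=\phi_\pm(2^{-k}b^{-1}A)$. For $x\in\overline{\operatorname{ran}A}$, the convergence lemma gives
\begin{equation}\label{eq:repr}
S(t)x=\lim_{K\to\infty}\sum_\pm\int_1^2\sum_{|k|\leq K}e^{-\zeta2^kt}\Delta_k^2x\,\frac{\ud b}b .
\end{equation}

The sums $\sum_k|\phi_\pm(2^{-k}\lambda)|$ are bounded on $\Sigma_\sigma$. So the operators $\sum_{|k|\le K}\eps_k\Delta_k$ are bounded uniformly in the signs, in $b$ and in $K$. We also have $\sum_k\Delta_ky_k=\E_\eps(\sum_k\eps_k\Delta_k)(\sum_l\eps_ly_l)$. Therefore
\begin{equation}\label{eq:LP}
\Big\|\sum_k\eps_k\Delta_kx\Big\|_p\lesssim\|x\|,\qquad\Big\|\sum_k\Delta_ky_k\Big\|\lesssim\Big\|\sum_k\eps_ky_k\Big\|_p .
\end{equation}
By \eqref{eq:repr}, Fatou's lemma and the second estimate in \eqref{eq:LP}, it suffices to show that
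\begin{equation}\label{eq:exp}
\Big(\E\max_n\E_\eps\Big\|\sum_{|k|\leq K}\eps_k\sum_{i\leq n}e^{-\zeta2^k(t_n-t_i)}\Delta_kd_i\Big\|^p\Big)^{\frac1p}\lesssim\|f_N\|_p
\end{equation}
uniformly in $K$ and $\zeta$.

\emph{Step 2: random grids.} For $t\geq0$,
\[
e^{-\zeta t}=\int_0^\infty\zeta^2se^{-\zeta s}(1-t/s)_+\ud s,\qquad\int_0^\infty|\zeta^2se^{-\zeta s}|\ud s=\frac1{\cos^2\vartheta}.
\]
Fix $s>0$, and let $y$ be uniformly distributed on $[0,2^Ks)$. For $|k|\leq K$ define a partition $\cI_k$ of $\{1,\dots,N\}$ as follows. Two indices $i$ and $n$ belong to the same set if $t_i$ and $t_n$ lie in the same interval $y+2^{-k}s[l,l+1)$, $l\in\mathbb Z$.

These partitions consist of intervals and are nested. For $i\leq n$,
\[
\bP_y\big(i\in I_k(n)\big)=\big(1-2^k(t_n-t_i)/s\big)_+ .
\]
Thus the kernel in \eqref{eq:exp} is an integral of the kernels $\one_{\{i\in I_k(n)\}}$ against a complex measure in $(s,y)$. This measure does not depend on $k$, $i$ or $n$, and its total variation is $\cos^{-2}\vartheta$.

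By Minkowski's inequality and Theorem~\ref{thm:nested}, the left-hand side of \eqref{eq:exp} is at most a constant times $\|\sum_k\eps_k\Delta_kf_N\|_p$. The first estimate in \eqref{eq:LP} now gives \eqref{eq:exp}.

\emph{Step 3: the case $p=1$.} We use stars for running maxima of norms. The Davis decomposition writes $f=g+h$ as a sum of martingales starting at $0$, with
\[
\|g_n-g_{n-1}\|\leq4d^*_{n-1},\qquad\E\sum_n\|h_n-h_{n-1}\|\leq4\E d^*_N.
\]
Since $S$ is bounded, $\E\,\mathcal Uh\lesssim\E f^*_N$.

The process $w_n=g^*_{n-1}+4d^*_{n-1}$ is predictable and nondecreasing, and it dominates $\|g_n\|$. Stop $g$ just before $w$ first exceeds $\lambda$, and apply the case $p=2$. This gives
\[
\bP(\mathcal Ug>\lambda)\leq\bP(w_N>\lambda)+C\lambda^{-2}\E(w_N\wedge\lambda)^2 .
\]
Integrating over $\lambda$, we get $\E\,\mathcal Ug\lesssim\E w_N\lesssim\E f^*_N$.
\end{proof}

\subsection{Convolution with general local martingales}

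\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $u$ is the difference of two c\`adl\`ag solutions, then $w_t=\int_0^tu_s\ud s$ solves $w'=-Aw$ with $w_0=0$. Hence $u=0$, and solutions are pathwise unique.

Every local martingale starting at $0$ can be stopped so as to have an integrable supremum. By localization and uniqueness, it therefore suffices to work on an interval $[0,T]$ and to assume that $M^*_T=\sup_{t\leq T}\|M_t\|\in L^p$.

Suppose first that $M$ is a c\`adl\`ag martingale in $D(A)$. Then \eqref{eq:linear} is solved pathwise by
\begin{equation}\label{eq:pathwise}
u_t=M_t-\int_0^tS(t-s)AM_s\ud s ,
\end{equation}
and $u-M$ is continuous. Let $0=t_0<\dots<t_N=T$ be a dyadic partition, and let $\lfloor s\rfloor$ be the last partition point not exceeding $s$. Summation by parts gives
\[
\sum_{i\leq n}S(t_n-t_i)(M_{t_i}-M_{t_{i-1}})=M_{t_n}-\int_0^{t_n}S(t_n-s)AM_{\lfloor s\rfloor}\ud s .
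\]
As the mesh tends to zero, these sums converge to $u$ at every dyadic time. Proposition~\ref{prop:discrete}, Fatou's lemma and right-continuity give $\|u_T^*\|_p\lesssim\|M^*_T\|_p$.

For general $M$, put $M^j=j(j+A)^{-1}M$ for $j\geq1$. A c\`adl\`ag path on $[0,T]$ has relatively compact range. Hence $(M^j-M)^*_T\to0$ almost surely, and in $L^p$ by dominated convergence.

By the case already treated, the solutions $S\diamond M^j$ form a Cauchy sequence for the norm $\|u_T^*\|_p$. Their limit $u$ is c\`adl\`ag, $u-M$ is continuous, and $\|u_T^*\|_p\lesssim\|M_T^*\|_p$. Since $A$ is closed, $u$ solves \eqref{eq:linear}. The constants do not depend on $T$, so \eqref{eq:main} follows.
\end{proof}

\begin{remark}\label{rem:sharp}
Put $S_c(t)=S(ct)$. Rescaling time shows that \eqref{eq:main} holds for every $S_c$ with the same constant. By \eqref{eq:pathwise} and the approximation above, $S_c\diamond M\to M$ as $c\downarrow0$, locally uniformly in probability. Therefore
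\[
\sup_{c>0}\,\E\sup_{t\geq0}\|(S_c\diamond M)_t\|^p\eqsim\E\sup_{t\geq0}\|M_t\|^p .
\]
\end{remark}

\begin{remark}
We relate Theorem~\ref{thm:main} to earlier work. Maximal inequalities for contraction semigroups go back to Kotelenez \cite{Kot}, and the dilation method is due to Hausenblas and Seidler \cite{HS}. For contraction semigroups on smooth Banach spaces, see \cite{ZBH,NV22}. The bounds obtained there depend on the martingale type of the space, and they are in general larger than the norm of $M$.

The closest result is due to Veraar and Weis \cite{VW11}. They combined the $H^\infty$-calculus with the dilation of Fr\"ohlich and Weis \cite{FW}. For a cylindrical Brownian motion $W_H$, this approach gives
\begin{equation}\label{eq:BM}
\E\sup_{t\geq0}\Big\|\int_0^tS(t-s)\Phi_s\ud W_H(s)\Big\|^p\lesssim\E\|\Phi\|^p_{\gamma(L^2(\R_+;H),X)}
\end{equation}
in UMD spaces with property $(\alpha)$; see also \cite{NVW15}. In such spaces, which include $L^q$, the dilation argument can also be adapted to jumps.

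The new content of Theorem~\ref{thm:main} is that no geometric assumption beyond UMD is made. Together with the It\^o isomorphism of \cite{NVW07}, it gives \eqref{eq:BM} for $1<p<\infty$ in every UMD space. It also gives continuous paths for every stochastically integrable $\Phi$.
\end{remark}

\subsection{Predictable bounds}

For $X=L^q$ and $M=\int\Phi\ud L$, where $L$ is a Hilbert space-valued local martingale, the right-hand side of \eqref{eq:main} is given by the explicit norms of \cite{DY}. For a general UMD space we use two results of Yaroslavtsev \cite{Y20b}.
\begin{enumerate}
\item[(a)] Every $X$-valued local martingale $M$ with $M_0=0$ has a decoupled tangent local martingale $\widetilde M$. Conditionally on $\omega$, the process $\widetilde M$ is a martingale with independent increments and characteristics $([\![M^c]\!](\omega),\nu^M(\omega))$. Moreover, $\E\sup_t\|M_t\|^p\eqsim_{p,X}\E\sup_t\|\widetilde M_t\|^p$ for $1\leq p<\infty$.
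\item[(b)] A martingale starting at $0$ with independent increments and characteristics $(Q,\nu)$ is a sum of three independent martingales. The first is Gaussian with covariance $Q$. The second is a compensated Poisson integral whose intensity is the part of $\nu$ that is non-atomic in time. The third is a sum of independent centred jumps $\xi_n$ at the times $s_n$ with $\nu(\{s_n\}\times\cdot)\neq0$. Away from $0$, the law of $\xi_n$ is $\nu(\{s_n\}\times\cdot)$.
\end{enumerate}
The remaining ingredient is a moment form of the classical accompanying laws principle; compare \cite{AGMZ}.

\begin{lemma}\label{lem:Poisson}
Let $X$ be UMD and let $1\le p<\infty$. Let $\xi_1,\dots,\xi_N$ be independent centred random vectors in $X$. Let $\xi_{n,j}$, $j\geq1$, be independent copies of $\xi_n$. Let $\pi_n$ be independent Poisson variables of mean one, independent of the rest. Then
\[
\Big\|\sum_n\sum_{j\leq\pi_n}\xi_{n,j}\Big\|_p\eqsim_{p,X}\Big\|\sum_n\xi_n\Big\|_p .
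\]
\end{lemma}

\begin{proof}
The conditional expectation of the sum on the left, given $(\xi_{n,1})_n$, equals $(1-e^{-1})\sum_n\xi_{n,1}$. This proves $\gtrsim$.

For the converse, note that $\bP(\pi_n\geq j)\leq2^{1-j}$. For fixed $j$, dominate the events $\{\pi_n\geq j\}$ by independent events of probability exactly $2^{1-j}$. Symmetrization and Corollary~\ref{cor:rare}, applied conditionally on the $\xi_{n,j}$, give
\[
\Big\|\sum_n\one_{\{\pi_n\geq j\}}\xi_{n,j}\Big\|_p\lesssim2^{-\delta j}\Big\|\sum_n\xi_n\Big\|_p .
\]
If $p=1$, we use the corollary with exponent $2$ together with the Kahane--Khintchine inequality. Now sum over $j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:BR}]
We first record some elementary properties of $\Pi_p$. By independence and Jensen's inequality, $\|Z_{\Lambda_0}\|_p$ is nondecreasing and subadditive in $\Lambda_0$. It tends to zero if the mass of $\Lambda_0$ tends to zero while its support stays bounded. It follows that $\Pi_p$ is nondecreasing, subadditive, and continuous along increasing sequences of measures.

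If a compensated Poisson integral of the identity map, with intensity $\Lambda$, exists in $L^1$, then its $L^p$-norm equals $\Pi_p(\Lambda)$. This follows from martingale convergence, because its truncations are conditional expectations of it.

Now let $\widetilde M$ be a martingale as in (b). Write $\nu(\R_+\times\cdot)=\Lambda^q+\Lambda^a$, where $\Lambda^a=\sum_n\nu(\{s_n\}\times\cdot)$. By symmetrization and L\'evy's inequality, $\|\sup_t\|\widetilde M_t\|\|_p\eqsim\sup_t\|\widetilde M_t\|_p$. The three summands in (b) are independent and centred, so this is comparable to
\[
\gamma(Q_\infty)+\Pi_p(\Lambda^q)+\sup_{F\text{ finite}}\Big\|\sum_{n\in F}\xi_n\Big\|_p .
\]
By Lemma~\ref{lem:Poisson}, the last term is comparable to $\Pi_p(\Lambda^a)$. Also $\Pi_p(\Lambda^q)+\Pi_p(\Lambda^a)\eqsim\Pi_p(\Lambda^q+\Lambda^a)$. Apply this conditionally on $\omega$ to the process in (a), and integrate.
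\end{proof}

Both terms in Theorem~\ref{thm:BR} are monotone, so we obtain the following comparison. It was proved in \cite{Y20b} for quasi-left continuous martingales, and the general case was posed there as a problem.

\begin{corollary}\label{cor:dom}
Let $M$ and $M'$ be local martingales with values in a UMD space $X$, both starting at $0$. Suppose that almost surely
\[
[\![(M')^c]\!]_\infty\leq[\![M^c]\!]_\infty\quad\text{and}\quad\nu^{M'}(\R_+\times\cdot)\leq\nu^M(\R_+\times\cdot).
\]
Then $\E\sup_t\|M'_t\|^p\lesssim_{p,X}\E\sup_t\|M_t\|^p$ for $1\leq p<\infty$.
\end{corollary}

\subsection{Necessity of the functional calculus}

We derive a square function estimate from the maximal inequality. Square functions also enter the study of the Hilbert space problem in \cite{VvW}.

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
Assume (i). Then $A$ is $R$-sectorial of angle less than $\pi/2$ by \cite[Theorem~5.3]{KW}. The adjoint $A^*$ satisfies (i) on the UMD space $X^*$. Thus (ii) follows from Theorem~\ref{thm:main}.

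Assume (ii). Fix $t>0$ and $x_1,\dots,x_K\in X$. Let $(r_k)_{k\geq1}$ be independent symmetric signs, and put
\[
t_k=2^{-k}t,\qquad\theta_k=t_k(1-r_k)/2.
\]
For $a>0$, let $M$ be the piecewise constant process that jumps by $r_kx_k$ at time $T_k=ka+\sum_{j<k}\theta_j$, for $k\leq K$. It is a martingale for the filtration that reveals $r_k$ at time $T_k$.

Evaluate $S\diamond M$ at the random time $T_K+\sum_{j\geq K}\theta_j$ and let $a\downarrow0$. The maximal inequality, together with the inequalities of L\'evy and Kahane--Khintchine, gives
\[
\E\Big\|\sum_{k=1}^Kr_kS\Big(\sum_{j\geq k}\theta_j\Big)x_k\Big\|\lesssim\Big\|\sum_k\eps_kx_k\Big\|_2 .
\]
The variable $\sum_{j>k}\theta_j$ is uniform on $[0,t_k]$ and independent of $r_k$. Hence the $k$-th summand has expectation $\frac12\psi(t_kA)x_k$, where $\psi(z)=(1-e^{-z})^2/z$. This proves the first of the two estimates
\begin{equation}\label{eq:sq}
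\Big\|\sum_k\psi(t_kA)x_k\Big\|\lesssim\Big\|\sum_k\eps_kx_k\Big\|_2,\qquad\Big\|\sum_k\eps_k\psi(t_kA)x\Big\|_2\lesssim\|x\| .
\end{equation}
The second follows by \eqref{eq:K} from the first one for $S^*$. Both are uniform in $t$ and $K$.

Choose $\sigma<\pi/2$ larger than the angle of $R$-sectoriality, and let $m\in H_0^\infty(\Sigma_\sigma)$. We have $\psi\in H^\infty_0(\Sigma_\sigma)$. By the Cauchy integral, the operators $m(A)\psi(sA)$, $s>0$, therefore lie in $C\|m\|_\infty$ times the closed absolutely convex hull of an $R$-bounded family of operators $z(z-A)^{-1}$. So they are $R$-bounded, with bound $\lesssim\|m\|_\infty$. Together with \eqref{eq:sq}, this gives
\[
\Big\|\sum_{k=1}^Km(A)\psi(2^{-k}tA)^3x\Big\|\lesssim\|m\|_\infty\|x\| .
\]
Take $K=2l$, integrate over $t\in[2^l,2^{l+1}]$ with respect to $\mathrm dt/t$, and let $l\to\infty$. We obtain $c\|m(A)x\|\lesssim\|m\|_\infty\|x\|$, where $c=\int_0^\infty\psi(s)^3\,\mathrm ds/s>0$. This is (i).
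\end{proof}

We do not know a deterministic criterion for the maximal inequality for $S$ alone, without its adjoint.

\section{Stochastic convolutions in noncommutative $L^q$-spaces}\label{sec:NC}

Let $\cM$ be a semifinite von Neumann algebra and let $1<p,q<\infty$. The space $L^q(\cM)$ is UMD, but in general it fails property $(\alpha)$.

Dirksen and Yaroslavtsev \cite{DY} show that $\|\sum_id_i\|_p\eqsim_{p,q}\|(d_i)\|_{s_{p,q}}$ for $L^q(\cM)$-valued martingale differences. The norm of $s_{p,q}$ is built from conditional row and column square functions and from predictable moments of $\|d_i\|$. Proposition~\ref{prop:discrete} and Doob's inequality transfer this bound to convolutions.

\begin{corollary}
Let $A$ have a bounded $H^\infty$-calculus of angle less than $\pi/2$ on $L^q(\cM)$. Then for all $0\le t_1\leq t_2\leq\cdots$ and all finite $L^q(\cM)$-valued martingale difference sequences,
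\[
\Big(\E\max_n\Big\|\sum_{i\leq n}S(t_n-t_i)d_i\Big\|_{L^q(\cM)}^p\Big)^{\frac1p}\lesssim_{p,q,A}\|(d_i)\|_{s_{p,q}} .
\]
\end{corollary}

Many such generators are constructed in \cite{JLX}. They include the generators of the deformed Ornstein--Uhlenbeck semigroups and of the Poisson semigroups on free groups.

\begin{remark}\label{rem:dilation}
These spaces also show why the dilation argument does not reach Theorem~\ref{thm:main}. In the setting of Theorem~\ref{thm:nested}, that argument bounds the maximal function by Doob's inequality for the martingale with terminal value
\[
\sum_k\sum_{I\in\cI_k}\eps_{k,I}\sum_{i\in I}d^k_i.
\]
It then compares this martingale with $\sum_k\eps_k\sum_id^k_i$.

Take $K=N$, and let all the partitions consist of singletons. Let $d^k_n=r_ne_{kn}$, where the $e_{kn}$ now denote the matrix units in the Schatten class of exponent $q\in(1,2)$. The first martingale is an $N\times N$ matrix of independent signs, and its norm is of order $N^{1/2+1/q}$. The second is a matrix of rank one, and its norm is $N$. So the comparison fails, although \eqref{eq:nested} holds.
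\end{remark}

\end{document}
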